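\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\G}{\mathbf g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the least number of invariants in the local equivalence problem of spacetimes with two commuting Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how many scalar differential invariants are needed to decide local equivalence of four-dimensional metrics with two commuting Killing fields and non-null orbits. The answer is seven in the orthogonally transitive case and nine in general. For generic metrics we give explicit systems with three invariants of second order and the rest of first order. No choice of analytic invariants lowers either the total or the number of those of higher order. Near regular points, seven and nine invariants suffice without any genericity assumption, provided the order may go up to six. Three explicit first-order invariants determine a generic orthogonally transitive vacuum metric.
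\\[2ex]
{\bf Keywords:} metric equivalence problem, differential invariants.
\\
{\bf MSC:} 83C20, 53A55, 35Q75.
\end{abstract}

\section{Introduction}

To decide whether two metrics are locally isometric, one computes enough scalar invariants of each and compares the relations among them. The Cartan--Karlhede algorithm \cite{Ka}, \cite[Ch.~9]{SKMHH} always supplies such a list, but the list is usually long and redundant. For a given class of metrics it is natural to ask how short it can be made.

Killing fields allow one to use invariants simpler than curvature; see \cite{Br} for a general scheme. Building on work of Cosgrove \cite{Co}, Marvan and Stol\'{\i}n \cite{MS} treated the class $\mathfrak T$ of metrics with two commuting orthogonally transitive Killing fields. For generic metrics they used eight invariants: four of first order, and the four derivatives of two of these along an invariant frame. In vacuum they needed only the first four. Catalano Ferraioli and Marvan \cite{CM} extended the method to generic orthogonally intransitive metrics. These have six first-order invariants, so that adding the four derivatives gives ten. Paper \cite{MS} sets the goal of using as few invariants as possible, of the lowest possible order, and leaves the nongeneric classes open. We know of no earlier lower bound.

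Here we find the exact numbers. A metric of class $\mathfrak T$ depends on four functions of two variables, and so does a surface in $\mathbb R^6$. One might therefore expect six invariants to be enough. We show that six never suffice, whatever their order, and that seven do, for nongeneric metrics as well. Without orthogonal transitivity the exact number is nine. In vacuum, three take the place of four.

Several tools are borrowed. The explicit solution uses the commutator trick of Hubert and Olver \cite{HO}. The lower bound combines Janet's conjecture on square systems, proved by Johnson \cite{Jo}, with generic involutivity in the spirit of Malgrange \cite{Ma}. The nongeneric case is modelled on Kolchin's primitive element theorem \cite{Ko,Po}. We prove the versions that we need.

Section~2 fixes the setting. In Section~3 we give the explicit solution (Proposition~\ref{seven}), prove that it is optimal (Proposition~\ref{six}), remove genericity (Proposition~\ref{all}), and treat the vacuum case (Propositions~\ref{vacall} and~\ref{three}). Section~4 contains two examples.

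\section{The metric and the pseudogroup}

\subsection{The metric}

Let $\mathfrak A$ be the class of smooth four-dimensional metrics $\G$, of any signature, given together with a commutative two-dimensional algebra $\mathfrak K$ of Killing fields whose orbits are non-null surfaces. Let $\Xi$ be the distribution spanned by $\mathfrak K$ and $\cS$ the local orbit space. In coordinates with $\mathfrak K=\langle\partial/\partial u^1,\partial/\partial u^2\rangle$ we have
\[
\G=g_{ij}\,dt^i dt^j+h_{kl}\,(du^k+\alpha^k)(du^l+\alpha^l),
\]
where the metric $g$, the matrix $h$ and the 1-forms $\alpha^k$ live on $\cS$. Put $F^k=d\alpha^k$. The subclass $\mathfrak T$ is defined by $F=0$. We regard $\sigma=(g,h,F)$ as a section of a bundle $\pi$ over $\cS$ with $n$ fibre coordinates, where
\[
n=6\ \text{ for }\mathfrak T,\qquad n=8\ \text{ for }\mathfrak A .
\]
The two classes are treated simultaneously.

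\subsection{The pseudogroup}

An \emph{equivalence} is a local isometry taking $\mathfrak K$ to $\mathfrak K'$. It has the form $t\mapsto\phi(t)$, $u\mapsto Bu+\psi(t)$ with $B\in\GL$ \cite{CM}. Since $F$ determines $\alpha$ up to the choice of $\psi$, we have to classify sections $\sigma$ modulo diffeomorphisms of $\cS$ and the action $h\mapsto B^{-\top}hB^{-1}$, $F\mapsto BF$.

\begin{proposition}\label{iso}
An isometry taking $\Xi$ to $\Xi'$ is an equivalence.
\end{proposition}

\begin{proof}
The pull-back of $\mathfrak K'$ is a commutative algebra of Killing fields, tangent to the orbits and transitive on each. The orbits are flat, and translations form the only commutative two-dimensional algebra of motions of a flat plane of either signature. So the fields have the form $b^k(t)\,\partial/\partial u^k$. The Killing equation reads $h_{kl}\,db^k\,(du^l+\alpha^l)=0$, whence $b^k$ are constant.
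\end{proof}

Thus equivalence is the same as isometry whenever the full Killing algebra has two-dimensional orbits. This is so if the scalar curvature $\mathbf R$ of $\G$ satisfies
\begin{equation}\label{curv}
d\mathbf R\wedge d|\nabla\mathbf R|^2\ne0 .
\end{equation}
The left side is a rational function of the jet of $\sigma$, nonzero for the product of a generic surface with a flat plane. Hence \eqref{curv} holds on a dense open set of jets.

An \emph{invariant} is a function on a subset of some $J^k\pi$ that takes equal values at equivalent jets. Its order is counted in derivatives of $\G$. Two metrics \emph{agree in} a system $I=(I_1,\dots,I_N)$ of invariants if $I|_{\sigma'}\circ\phi=I|_\sigma$ for a local diffeomorphism $\phi$. We then identify their orbit spaces by $\phi$. When $I_1,I_2$ are independent on $\cS$, agreement means that the other invariants are the same functions of $I_1,I_2$. Equivalent metrics agree in every system, and the problem is to achieve the converse. Data with finitely many values, such as signs and ranks, are compared beforehand and are not counted.

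\section{The equivalence problem}

\subsection{Invariant frame and first-order invariants}

Put
\[
\theta=\tfrac12\,d\ln|\det h|,\qquad A=h^{-1}dh-\theta\,1,\qquad \gamma=\tfrac12\tr A^2 .
\]
The forms $\theta$ and $\gamma$ are invariant; $-\gamma$ is the Cosgrove form of \cite{MS}. The values of $A$ are traceless $h$-symmetric matrices, and
$A(V)A(W)+A(W)A(V)=2\gamma(V,W)\,1$.

Assume that $\gamma$ is nondegenerate and that $\theta$ is not null for $\gamma$. Define a frame $T,Z$ on $\cS$ by
\[
\gamma(T,T)=\eps_1,\quad \gamma(Z,Z)=\eps_2,\quad \gamma(T,Z)=0,\quad \theta(Z)=0,\quad \nu:=\theta(T)>0,
\]
with $\eps_i=\pm1$. Assume also that $g(T,Z)\neq0$, and fix the sign of $Z$ by $g(T,Z)>0$. Let $\omega^1,\omega^2$ be the dual coframe.

The trace form on traceless $h$-symmetric matrices has signature $(+,+)$ or $(+,-)$, so one of the $\eps_i$ is $1$. Let $A_1$ be the first of $A(T),A(Z)$ whose square is $1$, and $A_2$ the other. The eigenvectors of $A_1$ are $h$-orthogonal, hence non-null. Choose $e_1$ with $A_1e_1=e_1$ and $h(e_1,e_1)=\eps_0=\pm1$, and put $e_2=A_2e_1$. The matrix $E=(e_1,e_2)$ is unique up to sign, and
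\[
\eta=E^\top hE,\qquad s_1=E^{-1}A(T)E,\qquad s_2=E^{-1}A(Z)E
\]
are constant matrices depending only on the signs $\eps_0,\eps_1,\eps_2$. In the class $\mathfrak A$, write $F(T,Z)=F_1e_1+F_2e_2$, assume $F_1\ne0$, and fix the sign of $E$ by $F_1>0$.

Metrics satisfying these assumptions will be called \emph{framed}. Their 1-jets form a dense open set. The $n-2$ \emph{basic invariants} are
\begin{equation}\label{basic}
\nu,\quad g(T,T),\quad g(T,Z),\quad g(Z,Z),\quad\text{and, in }\mathfrak A,\quad F_1,\ F_2 .
\end{equation}
Together with the signs, they determine $g,h,dh,F$ at a point in the bases $T,Z$ and $e_1,e_2$. Every first-order invariant is therefore a function of them.

Differentiating $E^\top hE=\eta$ gives the $\eta$-symmetric part of $E^{-1}dE$. The $\eta$-skew matrices are the multiples of $s_1s_2$. Hence
\begin{equation}\label{MC}
E^{-1}dE=-\tfrac12\,(\theta\,1+\omega^1s_1+\omega^2s_2+\varpi\,s_1s_2),\qquad \varpi=\mu\,\omega^1+\kappa\,\omega^2,
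\end{equation}
where $\mu,\kappa$ are invariants of second order. As $s_i^2=\eps_i$ and $s_1s_2=-s_2s_1$, the Maurer--Cartan equation for \eqref{MC} reads
\[
d\theta=0,\qquad d\omega^1=\eps_2\,\varpi\wedge\omega^2,\qquad d\omega^2=\eps_1\,\omega^1\wedge\varpi,\qquad d\varpi=\omega^1\wedge\omega^2 .
\]
This recovers Cosgrove's observation that $\gamma$ has constant curvature, here $-1$. Evaluating on $T,Z$ we obtain
\begin{gather}
[T,Z]=-\eps_2\mu\,T-\eps_1\kappa\,Z,\label{comm}\\
\mu=\eps_2\,Z\nu/\nu,\qquad T\kappa=1+Z\mu-\eps_2\mu^2-\eps_1\kappa^2.\label{gauss}
\end{gather}

\begin{proposition}\label{frame}
Two framed metrics with the same signs, the same frame $T,Z$ and the same basic invariants are equivalent.
\end{proposition}

\begin{proof}
They have the same $g$ and $\theta$ and, by \eqref{comm}, the same $\varpi$. By \eqref{MC}, $E'=BE$ with $B$ constant. Hence $h'=B^{-\top}hB^{-1}$ and $F'=BF$.
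\end{proof}

\subsection{A solution to the equivalence problem}

\begin{proposition}\label{seven}
Let $p,q$ be two of the basic invariants, and let $\G$ be a framed metric with
\begin{equation}\label{gen}
dp\wedge dq\ne0,\qquad d\kappa\wedge d(Z\kappa)\ne0 .
\end{equation}
A framed metric with the same signs is equivalent to $\G$ if it agrees with $\G$ in the basic invariants and in
\[
Zp,\qquad Zq,\qquad\kappa .
\]
These are seven invariants in $\mathfrak T$ and nine in $\mathfrak A$.
\end{proposition}

\begin{proof}
In the coordinates $p,q$ we know $Z=Zp\,\partial_p+Zq\,\partial_q$, $\nu$ and $\kappa$. Formulas \eqref{gauss} give $\mu$ and then $T\kappa$. Applying \eqref{comm} to $\kappa$ gives
\[
T(Z\kappa)=Z(T\kappa)-\eps_2\mu\,T\kappa-\eps_1\kappa\,Z\kappa ,
\]
whose right side is known. So we know the action of $T$ on the independent functions $\kappa$ and $Z\kappa$. This determines $T$, and Proposition~\ref{frame} applies.
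\end{proof}

Conditions \eqref{gen} hold on a dense open set of jets. Indeed, with $\gamma$ fixed, both $g$ and $\varphi=\frac12\ln|\det h|$ can be varied freely, and $\kappa=\eps_2\,\mathrm{Hess}_\gamma\varphi(Z,Z)/\nu$. We can therefore prescribe $T\kappa,Z\kappa$ at a point through the third derivatives of $\varphi$, and $TZ\kappa,ZZ\kappa$ through the fourth. We can prescribe $dp,dq$ through the first derivatives of $g$ and $F$ and the second derivatives of $\varphi$.

\subsection{The lower bound}

Let $U\subset J^k\pi$ be open and connected. Let $K$ be the field of fractions of the ring of functions that are analytic on $U$ and polynomial in the higher jet coordinates. With the total derivatives $D_1,D_2$ we form the ring $\mathcal D=K[D_1,D_2]$ of differential operators. It is a Noetherian domain, so it has a skew field of fractions.

Let $\delta$ be the differential along the fibres of $J^\infty\pi\to\cS$, which commutes with $D_i$. Let $\Omega$ be the $K$-span of the $\delta\sigma^j_\alpha$, where $\sigma^j_\alpha$ are the jet coordinates. This is a free left $\mathcal D$-module of rank $n$. The next statement is the two-variable case of Janet's conjecture \cite{Jo}.

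\begin{proposition}\label{janet}
If a submodule $\cN\subset\Omega$ is generated by $n$ elements, then $\Omega/\cN$ is either zero or of infinite dimension over $K$.
\end{proposition}

\begin{proof}
Suppose that $\Omega/\cN$ has a finite nonempty basis, written as a column $v$ of length $l$. Then $\Omega/\cN$ is a torsion module. So $\cN$ has rank $n$ and is free on its $n$ generators.

Write $D_iv=M_iv$ with matrices $M_i$ over $K$, and put $\nabla_i=D_i-M_i$. The commutator $[\nabla_1,\nabla_2]$ is a matrix over $K$ that kills $v$, so it vanishes. Lift $v$ to $w\in\Omega^l$. Then $a_i=\nabla_iw$ lies in $\cN^l$, and $\nabla_2a_1=\nabla_1a_2$.

Filter $\cN^l$ by order with respect to its free basis, and write $\zeta_i$ for the symbol of $D_i$. The top-order symbols of the pair $a_1,a_2$ satisfy $\zeta_2\bar a_1=\zeta_1\bar a_2$, so $\bar a_i=\zeta_i\bar b$ for some $\bar b$. Subtracting $\nabla_ib$ lowers the order. By induction, $a_i=\nabla_iw'$ with $w'\in\cN^l$. Since $\nabla_1$ is injective on $\Omega^l$, we get $w=w'$. Thus $v=0$, a contradiction.
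\end{proof}

\begin{proposition}\label{six}
Let $I_1,\dots,I_n$ be analytic invariants on a nonempty open set $U\subset J^k\pi$. There is a nonempty open set $U'$ of jets over $U$ with the following property. Every analytic metric with a jet in $U'$ agrees in $I_1,\dots,I_n$ with another analytic metric of the same class, with arbitrarily close $k$-jet, such that no open pieces of the two are isometric.
\end{proposition}

\begin{proof}
We may shrink $U$ and increase $k$. So we assume that $U$ is connected and that \eqref{curv} holds on it.

\emph{Step 1. We may assume that $I_1,I_2$ are independent on $\cS$ for all jets in $U$.}
Suppose that all the Jacobians $D_1I_i\,D_2I_j-D_2I_i\,D_1I_j$ vanish identically. If all $D_iI_j$ vanish, then $D_i\delta I_j=0$, so $\delta I_j=0$ and the invariants are constant. Otherwise, say, $V=D_1I_1\,D_2-D_2I_1\,D_1$ is nonzero. Then $D_iI_j=f_jD_iI_1$ for some $f_j\in K$, and $Vf_j=0$. Applying $\delta$ to the Jacobian of $I_1,I_j$ gives $V(\delta I_j-f_j\delta I_1)=0$. Since $\Omega$ is free, $\delta I_j=f_j\,\delta I_1$. So locally all $I_j$ are functions of $I_1$. In either case we can pass to a stronger system containing two independent invariants, by using those in \eqref{curv}.

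\emph{Step 2. The linearized system has infinite dimension.}
Let $\cN$ be generated by $\delta I_1,\dots,\delta I_n$. The scalar matrices in $\GL$ rescale $h$ and $F$ and preserve every $I_j$. Contraction with the generator of this action is a nonzero $\mathcal D$-linear map $\Omega\to K$ that kills $\cN$. Hence $\Omega/\cN\ne0$, and it has infinite dimension by Proposition~\ref{janet}.

\emph{Step 3. Passage to the nonlinear system.}
Let $\Omega_m$ be spanned by the $\delta\sigma^j_\alpha$ with $|\alpha|\le m$, and put $\cN_m=\cN\cap\Omega_m$. Let $\cN^s$ be the $K$-span of the $\delta D^\alpha I_j$ with $|\alpha|\le s$. The graded module $\bigoplus\cN_m/\cN_{m-1}$ is finitely generated over $K[\zeta_1,\zeta_2]$. So for all large $m$ the symbol annihilated by $\cN_m/\cN_{m-1}$ is involutive \cite[Ch.~VIII]{BCG}. Fix such an $m\ge k$ with
\[
\dim_K\Omega_m/\cN_m>4,
\]
and then fix $s>m$ with $\cN_{m+1}\subset\cN^s$. The dimensions of $\cN^s$ and $\cN^{s+1}$, those of their intersections with $\Omega_{m-1},\Omega_m,\Omega_{m+1}$, and Cartan's test for the symbol are all expressed by ranks of finitely many matrices over $K$. Let $U'$ be the open set where these matrices are defined and have their generic ranks.

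Let $\sigma$ be analytic, with jet at $t_0$ in $U'$. Define $\cE^s\subset J^{k+s}\pi$ by the equations
\[
D^\alpha I_j=\partial^\alpha(I_j|_\sigma),\qquad |\alpha|\le s .
\]
We work near the jet of $\sigma$. By the constant rank theorem, $\cE^s$ is a manifold fibred over $\cS$, and its fibres have conormal space $\cN^s$. Its projections $\cE_m\subset J^m\pi$ and $\cE_{m+1}\subset J^{m+1}\pi$ are fibred manifolds with conormal spaces $\cN_m$ and $\cN_{m+1}$. The projections of $\cE^{s+1}$ lie in these and have the same dimensions, so they coincide with them.

At points of $\cE^{s+1}$ the total derivatives are tangent to $\cE^s$. Hence $\cE_{m+1}$ lies in the first prolongation of $\cE_m$, and that prolongation projects onto $\cE_m$. Also, the symbol of $\cE_m$ is involutive with constant characters. By the Cartan--K\"ahler theorem in the form of \cite{Go}, these two properties imply that an analytic solution $\sigma'$ passes through every point of $\cE_m$. As $m\ge k$, it satisfies $I_j|_{\sigma'}=I_j|_\sigma$. The $m$-jets of these solutions at $t_0$ fill a manifold of dimension greater than four.

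\emph{Step 4. Some of the solutions are not isometric to $\sigma$.}
By \eqref{curv} and Proposition~\ref{iso}, an isometry between open pieces of $\sigma$ and $\sigma'$ is an equivalence. It preserves the common coordinates $I_1,I_2$, so it induces the identity on $\cS$. By analyticity, $\sigma'$ then lies in the $\GL$-orbit of $\sigma$. This orbit has dimension at most four, so it cannot contain all the solutions found in Step~3.
\end{proof}

\begin{remark}\label{opt}
Proposition~\ref{seven} is thus optimal in two respects. Any analytic system that solves the problem on an open set of jets has at least $n+1$ members. At least three of its members have order two or more, since otherwise the $n-2$ basic invariants and two further ones would suffice.

Semialgebraic invariants are analytic on a dense open set of jets, and those with finitely many values are locally constant there. So the bound applies to them too. By shrinking $U$ repeatedly, we see that it also applies to any finite collection of systems used as alternatives.
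\end{remark}

\subsection{Nongeneric metrics}

We use standard properties of semialgebraic sets: dimension, stratification, and the existence of semialgebraic sets of representatives \cite{BCR,vdD}. We first construct a long list of invariants, and then shorten it.

Let $\mathcal P\to\cS$ be the bundle of pairs of orthonormal bases for $g$ and $h$, with structure group $H=O(g)\times O(h)$. It has dimension four. It carries a coframe made of the two solder forms, the Levi-Civita connection of $g$, and the metric connection $d+\frac12h^{-1}dh$. Let $c\colon\mathcal P\to\mathbb R^l$ list the components of the curvature of $g$, of $h^{-1}dh$ and of $F$, together with their covariant derivatives up to order four. The map $c$ is $H$-equivariant and determines the structure functions of the coframe.

A local diffeomorphism preserving the coframe and $c$ comes from an equivalence. Indeed, it covers an isometry of $g$ and induces linear isometries $B(t)$ of $h$. These preserve both $d+\frac12h^{-1}dh$ and $h^{-1}dh$, so they are constant.

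Cartan's theorem \cite[Chs.~8, 14]{Ol} says the following wherever $c$ and its truncations to lower orders have constant rank.
\begin{enumerate}
\item[(a)] If $c'\circ\psi=c$ for a local diffeomorphism $\psi$, then some equivalence sends a given point of $\mathcal P$ to its $\psi$-image.
\item[(b)] Infinitesimal self-equivalences span the tangent spaces to the level sets of $c$.
\end{enumerate}

Choose a semialgebraic set of representatives of the $H$-orbits in $\mathbb R^l$, and let $z$ be the representative of $c$. The components of $z$ are semialgebraic invariants of order at most six. Choose also, as a semialgebraic function of the 6-jet, a point of $\mathcal P$ at which $c=z$. Split $J^6\pi$ into finitely many semialgebraic manifolds on which this choice is analytic.

Call a point of $\cS$ \emph{regular} if the nearby 6-jets of $\sigma$ lie in one of these manifolds, and if $z$, $c$ and the truncations of $c$ have constant rank nearby. In any coordinates the regular points form a dense open set. The rank $\rho\in\{0,1,2\}$ of $z$ will be called the \emph{rank} of the metric.

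Near a regular point, $z=c\circ e$ for a smooth section $e$ of $\mathcal P$. If $z'=z$ there, then (a) applies to $\psi(e\cdot k)=e'\cdot k$, $k\in H$. So \emph{two metrics that agree in $z$ are equivalent near common regular points}. Moreover, at regular points the $r$-jet of $z$ is given by one of finitely many semialgebraic functions of the $(r+6)$-jet of $\sigma$.

\begin{proposition}\label{merge}
Let $\mathcal Z\subset J^r(\mathbb R^\rho,\mathbb R^l)$ be semialgebraic, with $\dim\mathcal Z<s\binom{r+\rho}{\rho}$. There are finitely many $s\times l$ matrices $\lambda_i$ of polynomials on $\mathbb R^\rho$ such that, for each jet $y$, one of them has the following property: if $y'\in\mathcal Z$ lies over the same point as $y$ and $\lambda_iy'=\lambda_iy$ as $r$-jets, then $y'$ and $y$ have the same value.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the space of matrices with entries of degree at most $r$. If $y'$ and $y$ have different values, some component of $y'-y$ is an invertible jet. Then $\lambda(y'-y)=0$ imposes $s\binom{r+\rho}{\rho}$ independent linear conditions on $\lambda$. So the matrices that fail for a given $y$ form a set of dimension at most $\dim\mathcal L-1$. Take $m>\dim J^r$. The $m$-tuples all of whose members fail for some common $y$ form a set of dimension at most
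\[
\dim J^r+m(\dim\mathcal L-1)<m\dim\mathcal L .
\]
Any tuple outside this set will do.
\end{proof}

\begin{proposition}\label{all}
There are finitely many systems of $n+1$ semialgebraic invariants, of order at most six, with the following property. For every metric $\G$ of the class, a dense open part of $\cS$ is covered by open sets $W$, on each of which one of the systems determines $\G$. That is, let another metric of the class have the same rank and the same signatures of $g$ and $h$, and let it agree with $\G$ in that system on $W$. Then it is locally equivalent to $\G$ at all points of a dense open subset of $W$.
\end{proposition}

\begin{proof}
For metrics of rank $\rho$, take $\rho$ independent components $p$ of $z$ as coordinates; there are finitely many choices. Then $z$ is a function of $p$. We claim that for large $r$ the $r$-jets of these functions, at points that are regular in suitable coordinates, lie in a semialgebraic set $\mathcal Z$ with
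\begin{equation}\label{count}
\dim\mathcal Z<(n+1-\rho)\tbinom{r+\rho}{\rho}.
\end{equation}

\emph{Rank two.} In geodesic coordinates $g=\pm dx^2\pm f^2dy^2$, so $\sigma$ is given by $n-2$ functions. Hence $\dim\mathcal Z\le(n-2)\binom{r+8}{2}$, which gives \eqref{count} for large $r$.

\emph{Rank one.} By (b) there is an infinitesimal self-equivalence $(\partial_y,B)$ with $B\in\mathfrak{gl}_2$. Choose the other coordinate $x$ so that $|\det g|=1$. Then $\sigma$ is given by $B$ and by its restriction to a line $y=\mathrm{const}$, which consists of $n-1$ functions of $x$. Hence $\dim\mathcal Z\le(n-1)(r+7)+4$, and this is less than $n(r+1)$ for large $r$.

\emph{Rank zero.} We need $\dim\mathcal Z\le n$. By (b), the infinitesimal self-equivalences $(\xi,B)$ are transitive on $\cS$. If one of them has $\xi=0$ and $B\ne0$, then $h$ is a function times a constant matrix and $F=0$. In that case we keep only the scalar part of each $B$. In all cases we obtain a transitive Lie algebra of Killing fields of $g$, represented in $\mathfrak{gl}_2$.

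If this algebra is $\mathfrak{so}_3$, the representation is trivial. Then $\sigma$ is given by the curvature of $g$ and the value of $F$, that is, by at most three numbers. Otherwise the algebra has dimension two or is one of $\mathfrak e(2)$, $\mathfrak e(1,1)$, $\mathfrak{sl}_2$, and it contains a simply transitive two-dimensional subalgebra. Take bases that are orthonormal at one point. Then $\sigma$ is given by the value of $F$, the structure constants $(c_1,c_2)$, and two matrices satisfying
\[
[B_1,B_2]=c_1B_1+c_2B_2 .
\]
For $c_1=c_2=0$ the pairs $(B_1,B_2)$ form a set of dimension six. For each other value of $(c_1,c_2)$ they form a set of dimension four, as one sees from the normal form $[B_1,B_2]=B_2$, in which $B_2$ is nilpotent. The value of $F$ adds $n-6$ parameters. So $\dim\mathcal Z\le n$, and \eqref{count} is proved.

Now apply Proposition~\ref{merge} with $s=n+1-\rho$, and take the systems $(p,\ \lambda_i(p)\,z)$. The jets for which $\lambda_i$ works form a semialgebraic set. Its preimage in the regular part of $\cS$ is a finite union of locally closed sets. These finitely many preimages cover that part, so their interiors $W$ have dense union. If a second metric agrees with $\G$ on $W$ in the corresponding system, then $z'=z$ on a dense open subset of $W$. The equivalence follows from (a).
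\end{proof}

\subsection{Vacuum case}

Fix $\Lambda$ and consider the equations $\mathbf{Ric}=\Lambda\G$. Put $\varrho=|\det h|^{1/2}$, and let $R$, $\nabla$ and $\Div$ refer to $g$. In the class $\mathfrak T$ the equations read
\begin{equation}\label{EE}
\tfrac12Rg-\nabla\theta-\tfrac12\theta^2-\tfrac12\gamma=\Lambda g,\qquad
\Div\theta+|\theta|^2=-2\Lambda,\qquad \Div(\varrho A)=0 .
\end{equation}
In the class $\mathfrak A$ they acquire terms quadratic in $F$ and are supplemented by $d(\varrho\,h\,{*F})=0$; see \cite[Ch.~9]{Be} and \cite{CM}.

\begin{proposition}\label{vacall}
For vacuum metrics of rank two, in either class, Proposition~\ref{all} holds with three invariants in place of $n+1$.
\end{proposition}

\begin{proof}
In geodesic coordinates the equations can be solved for $h_{xx}$, $f_{xx}$ and $F_x$. So the $(r+6)$-jet of $\sigma$ is determined by the derivatives containing at most one $\partial_x$. Thus $\dim\mathcal Z=O(r)$, and Proposition~\ref{merge} applies with $s=1$.
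\end{proof}

Two independent invariants satisfy no relation and so distinguish nothing. Among systems containing such a pair, three is therefore the least number. For generic metrics of class $\mathfrak T$ the three can be chosen explicitly and of first order.

Consider a framed metric with $C=|\theta|^2\ne0$, and let $\eps$ be the sign of $\det g$. Let $X$ be the vector dual to $\theta$ under $g$. Choose $Y$ with $g(X,Y)=0$ and $g(Y,Y)=\eps C$. Write $\gamma=\gamma^\circ+\tau g$ with $\gamma^\circ$ traceless, and put
\[
a=\gamma^\circ(X,X)/C,\qquad b=\gamma^\circ(X,Y)/C .
\]
Then $b\neq0$, because $g(T,Z)\ne0$. We fix the sign of $Y$ by $b>0$.

\begin{proposition}\label{three}
There is a dense open set of jets of vacuum metrics of class $\mathfrak T$ with the following property. If $\G$ has a jet in this set, then every framed vacuum metric of class $\mathfrak T$ with the same signs that agrees with $\G$ in the three first-order invariants $C,a,b$ is equivalent to $\G$.
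\end{proposition}

\begin{proof}
\emph{Step 1. Equations in the frame $X,Y$.}
From \eqref{EE} and the identity $dA+A\wedge A=0$ we get
\[
\nabla\theta=-\tfrac12\theta^2-\tfrac12\gamma^\circ-(\Lambda+\tfrac14C)\,g,\qquad \Div\gamma^\circ=-\gamma(X,\cdot\,).
\]
The first formula gives
\begin{equation}\label{v1}
\begin{gathered}
XC=P:=-C(\tfrac32C+a+2\Lambda),\qquad YC=Q:=-bC,\\
[X,Y]=bX-(a+\tfrac12C)Y.
\end{gathered}
\end{equation}
It also gives the $Y$-component $\beta(V)$ of $\nabla_VX$, namely $\beta(X)=-\frac12\eps b$ and $\beta(Y)=\frac12a-\Lambda-\frac14C$. The components of $\nabla_V\gamma^\circ$ corresponding to $a$ and $b$ are $Va-2\beta(V)b$ and $Vb+2\eps\beta(V)a$. So the second formula becomes
\begin{equation}\label{v2}
\begin{aligned}
Xa+\eps Yb&=-C\tau-a^2-\eps b^2-a(\tfrac12C-2\Lambda),\\
Xb-Ya&=-b(\tfrac12C-2\Lambda).
\end{aligned}
\end{equation}
Assume that $dC\wedge da\ne0$ and take $C,a$ as coordinates. Put $w=\partial b/\partial a$, and assume that
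\begin{equation}\label{v3}
(1+\eps w^2)(P^2+\eps Q^2)(P+\eps wQ)\ne0 .
\end{equation}
Then \eqref{v2} is a nonsingular linear system for $Xa$ and $Ya$. So $X,Y$ are determined by $\tau$ and the 1-jet of $b$. By Proposition~\ref{frame}, the functions $b$ and $\tau$ determine the metric. It remains to show that generically $b$ determines $\tau$.

Let $L$ be the purely second-order operator in the coordinates $C,a$ that has the same symbol as $X^2+\eps Y^2$. Put $V=wX-Y$. Differentiating \eqref{v2} gives
\[
(X^2+\eps Y^2)a=-CX\tau+\cdots,\qquad (X^2+\eps Y^2)b=-CY\tau+\cdots,
\]
where the dots depend only on $C,a,\tau$ and the 1-jet of $b$. By the chain rule,
\begin{equation}\label{v4}
Lb=C\,V\tau+\cdots .
\end{equation}
Next, $\gamma$ has curvature $-1$, and its components in the frame $X,Y$ are $C(\tau+a)$, $Cb$ and $\eps C(\tau-a)$. The second derivatives of $\tau$ enter the curvature through a nonzero multiple of $L\tau$. In view of \eqref{v1} and \eqref{v2}, this gives
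\begin{equation}\label{v5}
L\tau=\Phi,
\end{equation}
where $\Phi$ is a rational function of $C,a$, the 2-jet of $b$ and the 1-jet of $\tau$.

\emph{Step 2. Pairs with the same $b$.}
Suppose that a second metric has the same function $b$, and that $\tau'\ne\tau$ at some point. By \eqref{v2},
\[
X'=X+t\,\partial_a,\qquad Y'=Y+wt\,\partial_a,\qquad t=-\frac{C(\tau'-\tau)}{1+\eps w^2}\ne0 .
\]
So $V'=V$. The operators $L$ and $L'$ have the same nonzero coefficient $P^2+\eps Q^2$ at $\partial_C^2$. Their coefficients at $\partial_C\partial_a$ differ by $2t(P+\eps wQ)\ne0$. Hence their symbols are not proportional and share at most one linear factor. The symbol of $V$ is coprime to both, since $1+\eps w^2\ne0$.

Let $\mathcal Y_r$ be the semialgebraic set of triples, consisting of an $(r+1)$-jet of $b$ and $r$-jets of $\tau$ and $\tau'$, that satisfy the above inequalities and the prolongations of \eqref{v4}, \eqref{v5} for both metrics. Two points of $\mathcal Y_r$ over the same point of $\mathcal Y_{r-1}$ differ by homogeneous polynomials $\dot b,\dot\tau,\dot\tau'$ of degrees $r+1,r,r$. With coefficients frozen at the point, these satisfy
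\[
L\dot b=CV\dot\tau,\qquad L\dot\tau=0,\qquad L'\dot b=CV\dot\tau',\qquad L'\dot\tau'=0 .
\]
Therefore $L^2\dot b=L'^2\dot b=0$. The greatest common divisor of these two binary quartics has degree at most two. So for $r\ge6$ the possible $\dot b$ form a space of dimension at most two. By coprimality, $\dot b$ determines $\dot\tau$ and $\dot\tau'$. It follows that
\[
\dim\mathcal Y_r\le 2r+\mathrm{const}.
\]

\emph{Step 3. Comparison with all solutions.}
Pose the analytic Cauchy problem on a level curve of $\varrho$, which is non-null since $C\ne0$. Use geodesic coordinates in which the curve is $x=0$ and $y$ is its arc length. The two constraints are the $xy$ and $yy$ components of the formula for $\nabla\theta$. The first determines $\theta(\partial_x)$ from its value at one point, and the second determines $f_x$. The values of $h/\varrho$ and of its normal derivative remain free. They are four arbitrary functions of $y$.

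In particular, $C,a,b,\tau,Ya,Yb$ are independent parameters at a point. Let $W=QX-PY$, so that $WC=0$ and $w=Wb/Wa$. By \eqref{v2}, $(Wa,Wb)$ is an affine function of $(Ya,Yb)$ with determinant $P^2+\eps Q^2$. So $dC\wedge da\ne0$ and \eqref{v3} hold on a dense open set of jets.

The $r$-jets of $b$ and $\tau$ determine the $(r-2)$-jets of the four free functions, up to $\GL$ and finitely many signs. Hence every nonempty open set of jets of solutions yields a set of jets of $(b,\tau)$ of dimension at least $4r-\mathrm{const}$. For large $r$, the jets of solutions that yield a point in the closure of the projection of $\mathcal Y_r$ thus form a closed nowhere dense set. Outside this set we have $\tau'=\tau$ near the point, and the two metrics are equivalent.
\end{proof}

\section{Examples}

\begin{example}
The second condition in \eqref{gen} cannot be dropped from Proposition~\ref{seven}. On the half-plane $y>0$ take
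\[
h=\frac1{y^2}\begin{pmatrix}1&x\\x&x^2+y^2\end{pmatrix},\qquad
\theta=-\frac{dy}y,\qquad \gamma=\frac{dx^2+dy^2}{y^2}.
\]
Let $g$ have components $G_{ij}$ in the frame $T=-y\,\partial_y$, $Z=y\,\partial_x$, with $G_{12}>0$ and with $p=G_{11}$, $q=G_{22}$ independent. Here $\nu=\kappa=1$. Let $g'$ have components $G_{ij}\circ\phi$ in the same frame, where $\phi(x,y)=(x+y,y)$.

Since $\phi$ preserves $Z$, the metrics $(g,h)$ and $(g',h)$ agree in all seven invariants. An equivalence would have to induce $\phi$, which does not preserve $\gamma$. These metrics are told apart by one of the systems of Proposition~\ref{all}.
\end{example}

\begin{example}
When $\gamma$ is degenerate, first-order invariants and their frame derivatives can miss part of the metric. The matrices
\[
h=e^x\begin{pmatrix}e^y&0\\0&e^{-y}\end{pmatrix},\qquad
h'=e^x\begin{pmatrix}1&y\\y&1+y^2\end{pmatrix}
\]
both have $\theta=dx$ and $\gamma=dy^2$. For any $g$, the two metrics therefore agree in the eight invariants of \cite{MS}, which are built from $g,\theta,\gamma$ alone. They are not equivalent, because the values of $h$ span a plane while those of $h'$ span all symmetric matrices. For generic $g$ condition \eqref{curv} holds, so they are not isometric either.

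Thus the case $Q_\gamma=0$ of \cite[Proposition~4]{MS} needs further information, which Proposition~\ref{all} supplies. Similarly, replacing $h$ by $-h$ leaves $g,\theta,\gamma$ unchanged but reverses $\eps_0$. This sign must be recorded even when $h$ is indefinite.
\end{example}

\section{Conclusions}

The least number of invariants that solve the local equivalence problem is seven in the class $\mathfrak T$ and nine in the class $\mathfrak A$. At least three of them must have order two or more, and for generic metrics three of order exactly two are enough. For vacuum metrics of rank two, three invariants suffice, and generically in $\mathfrak T$ they can be taken of first order.

Some limitations remain. As in Cartan's method, the results for arbitrary smooth metrics hold on dense open sets of points. The systems for nongeneric metrics are shown to exist but are not written out, and we do not claim that their order six is optimal. The lower bound concerns analytic or semialgebraic invariants. When the Killing orbits have dimension three or four, agreement still implies isometry, but to disprove isometry one has to try all admissible subalgebras $\mathfrak K$. Null orbits have not been considered.

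\end{document}
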